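\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\III}{\mathbf{1}}
\newcommand{\w}{\mathbf{w}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Combining p-values via several averages at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vovk and Wang showed how to scale a generalized mean of $K$ arbitrarily dependent p-values so that it becomes a p-value. The exponent of the mean has to be fixed in advance, and they asked for the smallest further factor that allows it to be chosen after seeing the data. We extend their bounds from one mean to any finite chain of comparable Kolmogorov means. The new bound comes from a single differential equation, is valid for all $K$, and is asymptotically exact. For finitely many real exponents above $-1$, with or without the Bonferroni method, we obtain the exact optimal factor for all large $K$. For example, taking the better of the arithmetic and geometric means costs a factor of $1.138$ rather than $2$. For a search over all exponents the optimal factor is $(2/e)\ln\ln K+O(1)$. The same factor pays for a search over the admissible improvements of these means due to Vovk, Wang, and Wang.
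\end{abstract}

\section{Introduction}

A statistician holds $K\ge2$ p-values $p_1,\dots,p_K$ for one hypothesis and knows nothing about their dependence. She computes several averages of them, scales each into a valid p-value, and would like to report the smallest. What correction does this require?

The case of one average is well understood. The arithmetic mean has to be doubled, as shown by R\"uschendorf \cite{R82} and Meng \cite{M94}. Vovk and Wang \cite{VW} treated the generalized means $M_{r,K}(p):=(K^{-1}\sum_k p_k^r)^{1/r}$ for all $r\in[-\infty,\infty]$. Their main result is that $\bar a_{r,K}M_{r,K}$ is a p-value, where
\begin{equation}\label{eq:abar}
 \bar a_{r,K}:=
 \begin{cases}
 (r+1)^{1/r} & \text{if } r>-1\\
 e\ln K & \text{if } r=-1 \text{ (and } K\ge3)\\
 \frac{r}{r+1}K^{1+1/r} & \text{if } r<-1,
 \end{cases}
\end{equation}
with limiting values at $r=0,\pm\infty$. They also showed that the smallest valid multiplier, which we denote by $a_{r,K}$, satisfies
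\begin{equation}\label{eq:asy}
 a_{r,K}\sim\bar a_{r,K}\quad(r\ne-1),\qquad a_{-1,K}\sim\ln K\qquad(K\to\infty).
\end{equation}
Vovk, Wang, and Wang \cite{VWW} later determined $a_{r,K}$ for all $r$ and $K$, and improved $P_{r,K}:=a_{r,K}M_{r,K}$ to functions $F^*_{r,K}\le P_{r,K}$ that are in most cases admissible. Weighted means are covered by \cite{BLLW,CLLW}. Further gains are possible under exchangeability or with randomization \cite{GWR}.

In these results $r$ is fixed in advance, although the best $r$ depends on the unknown dependence \cite[Sections 5--6]{VW}. For $R\subseteq[-\infty,\infty]$, let $b_K(R)$ be the smallest $b$ such that
\begin{equation}\label{eq:search}
 b\inf_{r\in R}a_{r,K}M_{r,K}(p_1,\dots,p_K)
\end{equation}
is a p-value. Let $\bar b_K(R)\le b_K(R)$ be the same constant for the multipliers \eqref{eq:abar}. Finding $\bar b_K(R)$ is the principal case of an open problem in \cite[Sections 6.3 and 7]{VW}.

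We are aware of two general bounds in the literature. One is $b_K(R)\le|R|$, which is asymptotically attained for $R=\{-\infty,0\}$ and $R=\{-\infty,1\}$ \cite[Proposition 12]{VW}. The other is
\begin{equation}\label{eq:Hommel}
 b_K(R)\le1+\frac12+\dots+\frac1K.
\end{equation}
It follows from Hommel's inequality \cite{H83}, since no symmetric way of combining p-values goes below the Simes function \cite[Theorem 3.1]{VWW}.

In Section~\ref{sec:several} we prove a bound for several means at once, which for one mean reduces to the best known bound, and we identify cases where it is exact. In Section~\ref{sec:all} we replace \eqref{eq:Hommel} by $(2/e)\ln\ln K+4.6$ and show that, when $R$ contains all exponents, this is optimal up to an additive constant. Section~\ref{sec:further} lists what remains open. All proofs are in Appendix~\ref{app}.

\subsection*{Some terminology}

The words ``increasing'' and ``decreasing'' are used in the weak sense. A set $E\subseteq(0,\infty)^K$ is a \emph{lower set} if $p\in E$ and $0<q\le p$ (coordinatewise) imply $q\in E$. We write $u_+:=\max(u,0)$. Zero p-values have probability zero and are ignored.

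\section{Merging functions}

Following \cite{VW}, call an increasing Borel function $F$ a \emph{merging function} if
\[
 \sup_U\Prob(F(U)\le\epsilon)\le\epsilon,\qquad\epsilon\in(0,1),
\]
where $U=(U_1,\dots,U_K)$ ranges over random vectors with coordinates uniform on $[0,1]$. It is \emph{precise} if equality holds for all $\epsilon$.

It is convenient to remove $\epsilon$ from the problem. Let $E$ be a Borel lower set. We regard a vector with some coordinates equal to $\infty$ as an element of $E$ if every finite substitution for those coordinates gives an element of $E$. A \emph{packing} of $E$ is a finite measure concentrated on $E$, in this extended sense, each of whose marginals is at most Lebesgue measure on $(0,\infty)$. Let $\beta(E)$ be the supremum of the masses of the packings of $E$. The next lemma is a version of a known scaling property (cf.\ \cite{VWW,CW}).

\begin{lemma}\label{lem:red}
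For all $\epsilon>0$, $\sup_U\Prob(U\in\epsilon E)=\min(1,\epsilon\beta(E))$. The value $\beta(E)$ does not change if infinite coordinates are forbidden.
\end{lemma}

Thus, if $F$ is increasing, Borel, and homogeneous, and $b:=\beta(\{F\le1\})\in(0,\infty)$, then $bF$ is a precise merging function. This applies in particular to \eqref{eq:search}.

\section{Combining p-values by several averages}\label{sec:several}

\subsection{Chains of means}

For a continuous strictly increasing $\phi:(0,\infty)\to\R$ and nonnegative weights $\w=(w_1,\dots,w_K)$ summing to $1$, the Kolmogorov mean is $M_{\phi,\w}(p):=\phi^{-1}(\sum_k w_k\phi(p_k))$. We call $\phi_1,\dots,\phi_m$ a \emph{chain} if $\phi_j\circ\phi_i^{-1}$ is concave whenever $i<j$. By Jensen's inequality we then have $M_{\phi_1,\w}\ge\dots\ge M_{\phi_m,\w}$. Generalized means with real exponents $r_1>\dots>r_m$ come from the chain $\phi_i=\varphi_{r_i}$, where
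\[
 \varphi_r(u):=(u^r-1)/r,\qquad\varphi_0(u):=\ln u.
\]

We are interested in the set
\begin{equation}\label{eq:E}
 E:=\{p: M_{\phi_i,\w}(p)\le t_i\text{ for some }i\},\qquad \tau:=t_1>\dots>t_m>0.
\end{equation}
The ordering of the thresholds is no restriction: if $i<j$ and $t_i\le t_j$, the $i$th condition is redundant. With $E$ we associate the following equation for a function $y:(0,\tau)\to(\tau,\infty)$:
\begin{equation}\label{eq:ode}
 -y'(x)=\max_{i=1,\dots,m}\frac{\phi_i(t_i)-\phi_i(x)}{\phi_i(y(x))-\phi_i(t_i)},\qquad y(\tau-)=\tau.
\end{equation}
It involves neither $K$ nor $\w$. Intuitively, an adversary uses up the available p-values from $\tau$ outwards, grouping values near $x$ with values near $y(x)$. The right-hand side is the largest ratio of large to small values at which one of the means still reaches its threshold.

\subsection{Main results}

Table~\ref{tab} summarizes what the results of this section and the next say about \eqref{eq:search}.

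\begin{table}[htbp]
\caption{The price of searching over $R$. Here $S\subset(-1,\infty)$ is finite and nonempty, and $y$ solves \eqref{eq:ode} for the exponents $r\in S$ and thresholds $(r+1)^{-1/r}$.}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
\hline
$R$ & optimal factor & range & claimed in\\\hline
$S$ & $\bar b_K=\inf_c\,(y(c)+(K-1)c)$ & all large $K$ & Thm.~\ref{thm:exact}\\
$S\cup\{-\infty\}$ & $\bar b_K=y(1/K)+1-1/K$ & all large $K$ & Thm.~\ref{thm:exact}\\
$S\cup\{-1,r\}$, $r<-1$ & $b_K\to y(0+)+2$ & $K\to\infty$ & Prop.~\ref{prop:add}\\
$[-\infty,\infty]$ & $b_K-\frac2e\ln\ln K\in[0.6,4.6]$ & $K\ge9$ & Thm.~\ref{thm:all}\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
For every chain, \eqref{eq:ode} has a unique solution $y$. Set
\[
 B_K:=\inf_{0<c<\tau}\bigl(y(c)+(K-1)c\bigr),\qquad n(x):=\frac{K}{1-y'(x)}.
\]
\begin{itemize}
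\item[(a)] For all $K\ge2$, all weights, and all $c\in(0,\tau)$,
\[
 \beta\bigl(E\cup\{p:\textstyle\min_k p_k\le c\}\bigr)\le y(c)+(K-1)c.
\]
In particular, $\Prob(U\in E)\le B_K\le y(0+)$.
\item[(b)] For equal weights,
\[
 \beta(E)\ge\int_0^\tau\frac{K}{\lceil n(x)\rceil}\dd x.
\]
If the chain and thresholds are fixed, $\beta(E)\to y(0+)\in(0,\infty]$ as $K\to\infty$.
\item[(c)] For generalized means with any real exponents,
\[
 B_K=\int_0^\tau\frac{K}{\max(n(x),1)}\dd x.
\]
\end{itemize}
\end{theorem}

So for generalized means $B_K\min_i M_{r_i,K}/t_i$ is a merging function, and the upper and lower bounds on the optimal factor differ only by the rounding of $n(x)$.

For $m=1$, equation \eqref{eq:ode} says that the average of $\phi_1$ over $[x,y(x)]$ is $\phi_1(t_1)$. Letting $c\to0$ in (a) then gives Theorems 2 and 2w of \cite{VW}. Optimizing over $c$ gives the known bound for a single sum \cite{WPY,BLLW}, which yields the precise multipliers $a_{r,K}$ for $r\le K-1$. Like the arguments in \cite{EP,VWW}, the proof of (a) applies Markov's inequality to a transform of the p-values. The new step is the construction of one transform that serves all $m$ means.

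For exponents above $-1$ the loss from rounding disappears altogether once $K$ is large.

\begin{theorem}\label{thm:exact}
Fix real $r_1>\dots>r_m>-1$ and $t_1>\dots>t_m>0$, and let $F_K:=\min_i M_{r_i,K}/t_i$. For all sufficiently large $K$, both
\[
 B_KF_K\qquad\text{and}\qquad\bigl(y(1/K)+1-1/K\bigr)\min\bigl(F_K,\,KM_{-\infty,K}\bigr)
\]
are precise merging functions.
\end{theorem}

As an example, take the arithmetic and geometric means with $t_1=1/2$ and $t_2=1/e$. Then $y(x)=1-x$ until the two ratios in \eqref{eq:ode} meet, which happens at $x^*=(1-\sqrt{1-4e^{-2}})/2$. Integrating the remaining piece shows that $b=y(0+)$ solves
\[
 b\ln b=(1-x^*)\ln(1-x^*)-x^*\ln x^*,\qquad b\approx1.1377.
\]
Hence $1.138\min(2M_{1,K},eM_{0,K})$ is a merging function for every $K$, and $1.138$ cannot be replaced by $1.137$ for large $K$.

Exponents on different sides of $-1$ behave differently: their prices add up.

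\begin{proposition}\label{prop:add}
Let $R\subset[-\infty,\infty)$ be finite and $R_-:=R\cap[-\infty,-1)$. Let $y$ solve \eqref{eq:ode} for the exponents $r\in R\cap(-1,\infty)$ and thresholds $(r+1)^{-1/r}$. Then, as $K\to\infty$,
\[
 b_K(R)=b_K(R_-)+\III_{\{-1\in R\}}+y(0+)+o(1),
\]
where a term corresponding to an empty set of exponents is $0$.
\end{proposition}

This determines $\lim_K b_K(R)$ whenever $|R_-|\le1$, since then $b_K(R_-)=|R_-|$. The limit $2$ of \cite[Proposition 12]{VW} is a special case. For the Bonferroni, harmonic, geometric, and arithmetic methods together, the limit is about $3.138$.

\section{Combining p-values by all generalized means}\label{sec:all}

We first recall what we need from \cite[Section 8]{VWW}. Let $K\ge3$. For each real $r<K-1$ there are $c\in[0,1/K)$, $d:=1-(K-1)c$, and $\lambda>0$ such that the function
\begin{equation}\label{eq:cal}
 f_r(u):=\begin{cases}K&\text{if }u\le c\\ \lambda(\varphi_r(d)-\varphi_r(u))_+&\text{if }u>c\end{cases}
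\end{equation}
is continuous on $(0,\infty)$, is at most $K$, integrates to $1$, and satisfies $f_r(1/a_{r,K})=1$. For $r\in[K-1,\infty]$, where $a_{r,K}=K^{1/r}$, we set $f_r:=\III_{[0,1]}$. Finally, $f_{-\infty}:=K\III_{[0,1/K]}$. In all cases
\[
 F^*_{r,K}(p):=\inf\Bigl\{\epsilon>0:\sum_k f_r(p_k/\epsilon)\ge K\Bigr\}\le P_{r,K}(p).
\]
Up to truncation at $1$, these are the improved merging functions of \cite{VWW}.

\begin{theorem}\label{thm:all}
Let $K\ge9$. There is a merging function $G_K$ such that
\[
 G_K\le\Bigl(\frac2e\ln\ln K+4.6\Bigr)F^*_{r,K}\qquad\text{for all }r\in[-\infty,\infty].
\]
Moreover,
\[
 \frac2e\ln\ln K+0.6\le\bar b_K([-\infty,\infty])\le b_K([-\infty,\infty])\le\frac2e\ln\ln K+4.6.
\]
\end{theorem}

The lower bound applies to every method of combining p-values: if a merging function is at most $bP_{r,K}$ for all $r$, then $b\ge b_K([-\infty,\infty])$. For $K=10^6$ the optimal factor lies between $2.5$ and $6.6$, whereas \eqref{eq:Hommel} gives $14.4$. In the proof of the lower bound, each side of $r=-1$ contributes $(1/e)\ln\ln K$.

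\section{Directions of further research}\label{sec:further}

Theorem~\ref{thm:exact} does not give the exact factor for small $K$. We also do not know the limit of $b_K(R_-)$ in general when $R_-$ has two or more elements. In that case $n(x)$ remains bounded on the relevant range of $x$, so the rounding in Theorem~\ref{thm:main} is not negligible. The same obstacle stands in the way of finding the constant term in Theorem~\ref{thm:all}. Finally, we have only considered choosing the smallest combined p-value, while \cite[Section 6.3]{VW} also allows other selection rules.

\appendix
\numberwithin{equation}{section}
\section{Proofs of main results}\label{app}

Several proofs use the following measure, a continuous form of the construction behind the sharpness of Hommel's inequality \cite{H83}. Let $J\subset(0,\infty)$ be a bounded interval, and let $j:J\to\{1,\dots,K\}$ and $z:J\to(0,\infty]$ be measurable. Draw $x\in J$ with intensity $(K/j(x))\dd x$, put $x$ in $j(x)$ coordinates chosen uniformly at random, and put $z(x)$ in the others. Call the resulting measure $\mu[j,z]$. Its mass is $\int_J K/j$. Each of its marginals is Lebesgue measure on $J$ plus the image of $(K/j(x)-1)\dd x$ under $z$.

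\subsection*{Proof of Lemma~\ref{lem:red}}

The law of $U/\epsilon$, restricted to $E$ and divided by $\epsilon$, is a packing. This gives ``$\le$''.

Conversely, let $\mu$ be a packing of mass $b>0$ and let $X$ have law $\mu/b$. Since $\Prob(X_k\le u)\le u/b$, the randomized probability integral transform of $X_k$ is a uniform variable $V_k$ with $bV_k\le X_k$. Hence $bV\in E$ a.s., and $b$ times the law of $bV$ is a packing of mass $b$ with finite coordinates. If $\epsilon b\ge1$, take $U:=V$. Otherwise let $U:=\epsilon bV$ with probability $\epsilon b$, and let the coordinates of $U$ be uniform on $[\epsilon b,1]$ with the remaining probability. In both cases $\Prob(U\in\epsilon E)\ge\min(1,\epsilon b)$.

\subsection*{Proof of Theorem~\ref{thm:main}}

Write $A_i(u):=\phi_i(t_i)-\phi_i(u)$. For $0<x<\tau<v$ set
\[
 g_i(x,v):=A_i(x)/|A_i(v)|,\qquad g:=\max_i g_i>0.
\]
Then \eqref{eq:ode} reads $\gamma(x)=g(x,y(x))$, where $\gamma:=-y'$. Nested pairings of this kind are familiar from martingale transport \cite{BJ}, and a differential equation describes the extremal dependence for a single sum in \cite{JHW}. The following lemma is the key step.

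\begin{lemma}\label{lem:ode}
Equation \eqref{eq:ode} has a unique solution. The interval $(0,\tau)$ splits into at most $m$ intervals, called pieces, each carrying an index $i$ such that $g=g_i$ at $(x,y(x))$ for $x$ in the piece. The rightmost piece has index $1$, and the indices increase from right to left.

Moreover, for every $c\in(0,\tau)$ there are $\lambda_1,\dots,\lambda_m>0$ such that $H:=\max_i\lambda_iA_i$ satisfies
\begin{equation}\label{eq:contact}
 H(x)=\lambda_iA_i(x),\qquad H(y(x))=\lambda_iA_i(y(x))
\end{equation}
whenever $x\in[c,\tau)$ lies in the closure of the piece with index $i$.
\end{lemma}

\begin{proof}
The function $g$ is continuous and decreasing in its second argument. For two solutions, $(y_1-y_2)^2$ is therefore increasing. It tends to $0$ at $\tau$, which proves uniqueness.

For the rest we use induction on $m$. If $m=1$, define $y(x)>\tau$ by $\int_x^{y(x)}A_1=0$ and take $\lambda_1=1$.

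Let $m>1$, fix $c$, and let $\tilde y,\tilde g,\tilde H$ correspond to the first $m-1$ means. Set
\[
 x^*:=\sup\{x: g_m(x,\tilde y(x))>\tilde g(x,\tilde y(x))\}\le t_m,\qquad\sup\emptyset:=0.
\]
Put $u:=\max(x^*,c)$ and $v:=\tilde y(u)$, and let $j$ be the old index at $u$. Choose $\lambda_m>0$ so that $\lambda_mA_m(v)=\tilde H(v)=\lambda_jA_j(v)$. We have $g_m(u,v)\le g_j(u,v)$, with equality (by continuity) if $u=x^*$. Hence
\[
 \lambda_mA_m(u)\le\lambda_jA_j(u)=\tilde H(u),\qquad\text{with equality if }u=x^*.
\]
For $i<m$, the difference $D_i:=\lambda_mA_m-\lambda_iA_i$ is a convex function of $\phi_i$, by the chain property. Since $D_j\le0$ at $u$ and $v$, we get $D_j\le0$ on $[u,v]$. Thus $H=\tilde H$ on $[u,v]$.

Suppose now that $c\le x^*$, so that $u=x^*$. Then $g_m(u,v)>0$, and so $u<t_m<t_i<v$ for all $i<m$. We have $D_i\ge0$ at $u$ and $v$, while $D_i(t_i)=\lambda_mA_m(t_i)<0$. By convexity $D_i\ge0$ outside $(u,v)$, that is, $H=\lambda_mA_m$ outside $(u,v)$. In particular, for $x\le x^*$, $z\ge\tilde y(x^*)$, and all $i$,
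\[
 g_m(x,z)=\frac{H(x)}{|H(z)|}\ge\frac{\lambda_iA_i(x)}{\lambda_i|A_i(z)|}=g_i(x,z).
\]
The inequality $g_m(x,z)\ge g_i(x,z)$ does not involve $c$, so it holds whenever $x^*>0$.

We can therefore solve \eqref{eq:ode} by setting $y:=\tilde y$ for $x\ge x^*$ and defining $y(x)>\tilde y(x^*)$ for $x<x^*$ by
\[
 \int_x^{x^*}A_m+\int_{\tilde y(x^*)}^{y(x)}A_m=0.
\]
If $x^*>0$, the interval $(0,x^*]$ becomes a piece with index $m$. Finally, \eqref{eq:contact} holds for $x\ge u$ because $H=\tilde H$ on $[u,v]$. It holds with $i=m$ for $c\le x\le x^*$ because $H=\lambda_mA_m$ outside $(u,v)$.
\end{proof}

\textsc{Part (a).} Let $d:=y(c)$ and take $H$ from the lemma. It is decreasing, and $H(d)<0$. By \eqref{eq:contact}, $H(x)+\gamma(x)H(y(x))=0$ on $[c,\tau)$. Integrating gives $\int_c^dH=0$.

Let $f:=1+H/|H(d)|$ on $(c,d]$ and $f:=0$ elsewhere on $(0,\infty]$. Then $f\ge0$ and $\int f=d-c$. Also, $f\ge1+\lambda_iA_i/|H(d)|$ on $(c,\infty)$ for every $i$. If $p\in E$, then $\sum_kw_kA_i(p_k)\ge0$ for some $i$. Hence
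\[
 \sum_k\bigl(\III_{\{p_k\le c\}}+w_kf(p_k)\bigr)\ge1\qquad\text{on }E\cup\{\textstyle\min_kp_k\le c\}.
\]
This includes vectors with infinite coordinates, which can be replaced by $d$. Integrating against a packing bounds its mass by $Kc+d-c$.

\textsc{Part (b).} Let $j(x):=\lceil n(x)\rceil\in\{1,\dots,K\}$, so that $K/j-1\le\gamma$. Set
\[
 z(x):=\tau+\int_x^\tau(K/j-1)\le y(x).
\]
If $i$ is the index at $x$, then
\[
 A_i(x)+(K/j(x)-1)A_i(z(x))\ge A_i(x)+\gamma(x)A_i(y(x))=0.
\]
So $\mu[j,z]$ on $J=(0,\tau)$ is concentrated on $E$. Its marginals are Lebesgue measure on $(0,z(0))$, which proves the lower bound. As $K\to\infty$, we have $K/j\to1+\gamma$ pointwise, and $\int_0^\tau(1+\gamma)=y(0+)$. The limit follows from Fatou's lemma and (a).

\textsc{Part (c).} The function $\gamma$ is continuous. Near $\tau$ we have $\int_x^{y(x)}A_1=0$ with $A_1(\tau)=0\ne A_1'(\tau)$, and so $\gamma(\tau-)=1$. Let $r(x)$ be the exponent of the piece containing $x$; it is increasing in $x$. Inside a piece with index $i$, differentiating $\ln g_i(x,y(x))$ gives
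\[
 A_i(x)\,\gamma'(x)/\gamma(x)=\gamma(x)^2y(x)^{r(x)-1}-x^{r(x)-1}.
\]
Thus $\gamma'$ has the sign of $\gamma-\kappa$, where $\kappa(x):=(y(x)/x)^{(1-r(x))/2}$.

The function $\max(\kappa,1)$ is decreasing. If $\gamma$ exceeded it at some point, $\gamma$ would increase from that point on, contradicting $\gamma(\tau-)=1$. So $\gamma\le\max(\kappa,1)$, and $\gamma$ is decreasing wherever $\gamma>1$. Consequently $\{\gamma>K-1\}$ is an initial segment of $(0,\tau)$, possibly empty. Since
\[
 y(c)+(K-1)c=\int_0^cK\dd x+\int_c^\tau(1+\gamma)\dd x,
\]
we obtain $B_K=\int_0^\tau\min(K,1+\gamma)\dd x$, as claimed.

\subsection*{Proof of Theorem~\ref{thm:exact}}

Call a finite measure $\nu$ on $\R$ \emph{balanced} if some measure on $\{s\in\R^K:\sum_ks_k=0\}$ has all its marginals equal to $\nu$. Sums of balanced measures are balanced.

We use the following theorem of Mao, Wang, and Wang \cite[Theorem 5]{MWW}. If $N\ge3$, every law dominated in convex order by the uniform law on $[0,N]$ is the law of a sum of $N$ variables uniform on $[0,1]$.

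The next lemma is a variant, allowing gaps in the support, of a result of \cite{PWW} on densities bounded below. The idea of first making the sum nearly constant appears in \cite{EWW}.

\begin{lemma}\label{lem:mix}
Let $\nu$ have mean zero, mass at most $W$, and support in an interval of length $L$. Suppose it has density at least $\rho$ on an interval $I$ of length $\ell$. If $K>5LW/(\rho\ell^2)$, then $\nu$ is balanced.
\end{lemma}

\begin{proof}
Let $N:=\lceil4L/\ell\rceil$, so that $4\le N\le5L/\ell<K\rho\ell/W\le K$. After normalization, $\nu$ is a mixture of the uniform law on $I$, with weight $N/K$, and some law with quantile function $Q$. With $V$ uniform on $(0,1)$, set
\[
 Y_k:=Q\Bigl(\frac{k-1+V}{K-N}\Bigr),\quad k=1,\dots,K-N,\qquad Y:=\sum_kY_k.
\]
By telescoping, the range of $Y$ has length at most $L$. So $\E Y-Y$ is dominated in convex order by the symmetric law on $\{-L,L\}$. That law is dominated by the uniform law on $[-2L,2L]$, and hence by the uniform law on $[-N\ell/2,N\ell/2]$.

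By the quoted theorem we can adjoin $N$ variables uniform on $I$ whose centred sum is $\E Y-Y$. The sum of all $K$ variables then equals its mean, which is $0$. After a uniformly random permutation, each has the normalized law $\nu$.
\end{proof}

The upper bounds in the theorem follow from Theorem~\ref{thm:main}(a), with $c=1/K$ for the second function. It remains to construct packings.

Suppose $(x_1,x_2)$ lies in a piece with index $i$, and put $y(\tau):=\tau$. Consider the image under $A_i$ of Lebesgue measure on $(x_1,x_2)\cup(y(x_2),y(x_1))$. By \eqref{eq:ode} it has mean zero, and its density at $A_i(u)$ is $u^{1-r_i}$. If it is balanced, we call $(x_1,x_2)$ \emph{good}. Applying $A_i^{-1}$ coordinatewise then gives a packing of $E$ whose marginals are Lebesgue measure on these two intervals.

Let $(0,x^*)$ be the leftmost piece, with exponent $r$ and function $A$, and let $y^*:=y(x^*)$. Since $r>-1$, $A$ is integrable at $0$, and so $y(0+)<\infty$. By Lemma~\ref{lem:mix}, all other pieces are good for large $K$.

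\textsc{The second function.} We have $A(1/K)=o(K)$, so Lemma~\ref{lem:mix} shows that $(1/K,x^*)$ is good for large $K$. Together with the other pieces this gives mass $y(1/K)-1/K$. The measure $\mu[1,\infty]$ on $(0,1/K)$ is concentrated on $\{KM_{-\infty,K}\le1\}$ and adds mass $1$.

\textsc{The first function, $r>0$.} Now $A$ is bounded near $0$, so $(0,x^*)$ is good for large $K$. The total mass is $y(0+)\ge B_K$.

\textsc{The first function, $-1<r\le0$.} Here $\gamma(0+)=\infty$. For large $K$ choose $c\in(0,x^*)$ with $\gamma(c)=K-1$, and set $d:=y(c)$. Then $c\to0$ and $d\to y(0+)$, and $A(c)=(K-1)|A(d)|$ is of exact order $K$. For fixed $\eta>0$, the inequality $A(u)\ge\eta K$ implies, uniformly in $u$,
\begin{equation}\label{eq:small}
 u=o(K^{-1}),\qquad u^{1-r}=o(K^{-2}).
\end{equation}
Indeed, $u=O(K^{1/r})$ if $r<0$, and $u$ is exponentially small if $r=0$.

Let $z(x):=d+(K-1)(c-x)$. The function $A(x)+(K-1)A(z(x))$ is convex on $(0,c]$ and vanishes at $c$. Its derivative there is $(K-1)^2d^{r-1}-c^{r-1}$, which is negative for large $K$ by \eqref{eq:small}. So the function is nonnegative, and $\mu[1,z]$ on $(0,c)$ is a packing of $E$. It has mass $Kc$ and uses no values in $(c,d)$. If $(c,x^*)$ is good, we reach the total mass $Kc+d-c\ge B_K$.

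It remains to show that the image $\nu$ under $A$ of Lebesgue measure on $(c,x^*)\cup(y^*,d)$ is balanced. We first remove its upper tail. Fix nondegenerate compact intervals
\[
 I_-\subset\bigl(A(y(0+)),A(y^*)\bigr),\qquad I_+\subset(A(x^*),\infty),
\]
and a small $\eta>0$. For $s\in[\eta K,A(c)]$ let $v:=-s/(K-1)\in[A(d),0)$. We give $s$ a set of $K-1$ companions with sum $-s$.
\begin{itemize}
\item If $v\le A(y^*)$, all companions equal $v$.
\item Otherwise, each companion is distributed as the mixture of the uniform laws on $I_-$ and $I_+$ that has mean $v$. One of the two weights is at least $1/2$. So Lemma~\ref{lem:mix}, after centring and with $K-1$ in place of $K$, provides a coupling with constant sum for large $K$, uniformly in $v$. The pairs ($v$, coupling) with $v\in[A(y^*),0]$ form a compact set, so the choice can be made measurable.
\end{itemize}
Permute the $K$ coordinates at random and integrate against $K\nu(\mathrm{d}s)$. This shows that $\nu|_{[\eta K,\infty)}+\sigma$ is balanced, where $\sigma$ is the contribution of the companions.

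For large $K$, $\sigma$ is supported on $[A(d),A(y^*)]\cup I_+$. This set lies below $\eta K$, and on it the density of $\nu$ is bounded below by a positive constant. By \eqref{eq:small}, companions of the first kind contribute density $(K-1)^2o(K^{-2})=o(1)$ to $\sigma$. Those of the second kind contribute $O(K\nu([\eta K,\infty)))=o(1)$.

Hence, for large $K$, the remainder $\nu|_{(-\infty,\eta K)}-\sigma$ is a nonnegative measure. It has mean zero, mass at most $y(0+)$, support in an interval of length $\eta K+O(1)$, and density at least $\tau^{1-r}/2$ on $I_-$. If $\eta$ was chosen small enough, Lemma~\ref{lem:mix} shows that it is balanced for large $K$. Therefore so is $\nu$.

\subsection*{Proof of Proposition~\ref{prop:add}}

The inequality ``$\le$'' follows from the subadditivity and homogeneity of $\beta$, Theorem~\ref{thm:main}(a), and \eqref{eq:asy}. For ``$\ge$'', fix a small $\eta>0$. We construct three packings that use disjoint ranges of finite values.

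\textsc{Exponents below $-1$.} Take a packing of $\{\min_{r\in R_-}P_{r,K}\le1\}$ with finite coordinates and mass at least $b_K(R_-)-\eta$. For real $r\in R_-$, the condition $P_{r,K}\le1$ means $\sum_kp_k^r\ge s_r$, where $s_r:=Ka_{r,K}^{-r}$ is of exact order $K^{-r}$ by \eqref{eq:asy}. For $T\ge1$, the integral of $\sum_kp_k^r\III_{\{p_k>T/K\}}$ against the packing is at most $K^{-r}T^{r+1}/|r+1|$. By Markov's inequality we can fix $T$, independently of $K$, so that the set where this sum exceeds $\eta s_r$ for some real $r\in R_-$ has mass at most $\eta$.

Discard that set. Replace the coordinates exceeding $T/K$ by $\infty$, and multiply both the other coordinates and the measure by $1-\eta$. Since $(1-\eta)^{r+1}\ge1$, the result is again a packing of the same set. It has mass at least $(1-\eta)(b_K(R_-)-2\eta)$, and its finite values are at most $T/K$. (If $R_-$ is empty, take $T=1$.)

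\textsc{The exponent $-1$.} Let $a:=a_{-1,K}\sim\ln K$ and $j(x):=\lceil aKx\rceil$ on $(T/K,1/a)$. Then $\mu[j,\infty]$ is a packing of $\{P_{-1,K}\le1\}$. Its mass is at least
\[
 \int_{T/K}^{1/a}\frac{K\dd x}{aKx+1}=\frac1a\ln\frac{K+1}{aT+1}\to1.
\]

\textsc{Exponents above $-1$.} Since $a_{r,K}\le\bar a_{r,K}$, we can use the packing from the proof of Theorem~\ref{thm:main}(b), restricted to $x>\eta$. Its values exceed $\eta$, and its mass tends to $y(\eta)-\eta$.

For large $K$ we have $T/K<1/a<\eta$, so the sum of the three measures is a packing. Since $b_K(R_-)\le|R_-|$, letting $K\to\infty$ and then $\eta\to0$ completes the proof.

\subsection*{Proof of Theorem~\ref{thm:all}}

\textsc{Upper bound.} Let $h:=\sup_rf_r$, a decreasing function that vanishes on $(1,\infty)$. Set $C:=\int_0^1h$ and
\[
 G_K(p):=C\inf\Bigl\{\epsilon>0:\sum_kh(p_k/\epsilon)\ge K\Bigr\}.
\]
This is an increasing Borel function, and $G_K\le CF^*_{r,K}\le CP_{r,K}$ for all $r$. For every $\epsilon>\alpha/C$, Markov's inequality gives
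\[
 \Prob(G_K(U)\le\alpha)\le\Prob\Bigl(\sum_kh(U_k/\epsilon)\ge K\Bigr)\le C\epsilon.
\]
So $G_K$ is a merging function, and it suffices to bound $C$.

Each $f_r$ is decreasing, is at most $K$, and has integral $1$. Hence $h(x)\le\min(K,1/x)$. For $x\in(1/K,1/8)$ put $L_1:=\ln(Kx)$ and $L_2:=\ln(1/(8x))$. We claim that, for all $r$,
\begin{equation}\label{eq:env}
 xf_r(x)\le\frac1{eL_1}+\frac1{eL_2}.
\end{equation}
This is trivial for $r=-\infty$. Below we repeatedly use $e^s\ge es$.

By the chain property, for fixed $0<x_0<u<d$,
\begin{equation}\label{eq:ratio}
 \frac{\varphi_r(d)-\varphi_r(u)}{\varphi_r(d)-\varphi_r(x_0)}\quad\text{is increasing in }r.
\end{equation}
We first check that $d\ge1/2$ in \eqref{eq:cal} when $r\ge-2$. This is clear if $c=0$. Otherwise, by \eqref{eq:ratio},
\[
 d-c=1-Kc=\int_c^df_r\ge K\int_c^d\frac{u^{-2}-d^{-2}}{c^{-2}-d^{-2}}\dd u=(d-c)\frac{Kc}{c+d}.
\]
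Thus $d\ge(K-1)c=1-d$.

\emph{Case $r\ge-1/2$.} If $r<K-1$, then \eqref{eq:ratio} gives
\[
 1\ge xf_r(x)+f_r(x)\int_x^d\frac{u^{-1/2}-d^{-1/2}}{x^{-1/2}-d^{-1/2}}\dd u=f_r(x)\sqrt{xd}.
\]
So $xf_r(x)\le\sqrt{2x}$, which also holds for $r\ge K-1$. Now $\sqrt{2x}=\frac12e^{-L_2/2}\le1/(eL_2)$.

\emph{Case $r\le-2$.} We may assume $x<d$. Then
\[
 K\ge f_r(1/K)=f_r(x)\frac{K^{-r}-d^r}{x^r-d^r}\ge f_r(x)(Kx)^2.
\]
Hence $xf_r(x)\le e^{-L_1}\le1/(eL_1)$.

\emph{Case $-2<r<-1/2$.} On $[1/K,1/2]$ we have $f_r(u)\ge f_r(x)x^{-r}(u^r-2^{-r})$. Also,
\[
 \int_{1/8}^{1/2}u^r\dd u\ge2^{-r-1}\int_{1/4}^1v^{-1/2}\dd v=2^{-r-1}.
\]
With $\delta:=r+1$ it follows that
\[
 1\ge f_r(x)x^{-r}\int_{1/K}^{1/8}u^r\dd u=xf_r(x)\int_{-L_1}^{L_2}e^{\delta s}\dd s.
\]
Let $L:=L_1+L_2$. If $\delta\ge0$, the inequalities $1-e^{-s}\ge s/(1+s)$ and $e^{-s}\ge1-s$ for $s\ge0$ give
\[
 \int_{-L_1}^{L_2}e^{\delta s}\dd s\ge\frac{e^{\delta L_2}}{\delta+1/L}
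 =e^{-L_2/L}\,\frac{e^{(\delta+1/L)L_2}}{\delta+1/L}\ge\frac{L_1}{L}\,eL_2.
\]
The same bound holds for $\delta<0$ by symmetry. This proves \eqref{eq:env}.

Now split the integral of $h$ at $1/K$ and $1/8$. Using \eqref{eq:env}, the bound $h(x)\le\min(K,1/x)$, and $L<\ln K$, we obtain
\[
 C\le1+\ln8+2\int_0^{\ln K}\min\Bigl(1,\frac1{es}\Bigr)\dd s=\frac2e\ln\ln K+1+\ln8+\frac4e.
\]
Finally, $1+\ln8+4/e<4.6$.

\textsc{Lower bound.} We construct a packing of $\{\inf_r\bar a_{r,K}M_{r,K}\le1\}$ as a sum of measures $\mu[j,\infty]$ on three disjoint intervals. If $j$ coordinates equal $x$ and $r<0$, then $M_{r,K}\le(j/K)^{1/r}x$, whatever the other coordinates are.

\emph{Small values.} Let $N:=\lfloor\sqrt K\rfloor\ge3$. Set $v_0:=0$, $v_1=v_2:=1$, and $v_j:=j/(e\ln j)$ for $j\ge3$. This sequence is increasing, and $v_N/K\le K^{-1/2}$. Let $j(x):=j$ when $v_{j-1}<Kx\le v_j$, for $j\le N$. For $j=1$ use $r=-\infty$. For $j\ge3$ use the exponent $r<-1$ with $1+1/r=1/\ln j$, for which
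\[
 \bar a_{r,K}(j/K)^{1/r}x=Kx\,e\ln j/j\le1.
\]
By summation by parts, the mass is
\begin{align*}
 \sum_{j=1}^N\frac{v_j-v_{j-1}}{j}&\ge\sum_{j=1}^N\frac{v_j}{j(j+1)}\ge\frac23+\frac1e\int_4^{N+2}\frac{\mathrm{d}u}{u\ln u}\\
 &\ge\frac23+\frac1e\Bigl(\ln\frac{\ln K}2-\ln\ln4\Bigr).
\end{align*}

\emph{Intermediate values.} On $(K^{-1/2},1/e)$ let $q(x):=ex\ln(1/x)\le1$, the function familiar from the calibration of p-values \cite{SBB}, and let $j(x):=\lceil Kq(x)\rceil$. Use the exponent $r\in(-1,0)$ with $r+1=1/\ln(1/x)$. Then $(r+1)q(x)=x^{-r}$, and so $\bar a_{r,K}(j/K)^{1/r}x\le1$. Since $1/\lceil s\rceil\ge1/s-1/s^2$ and $q(x)\ge ex$, the mass is at least
\[
 \int_{K^{-1/2}}^{1/e}\Bigl(\frac1{q(x)}-\frac1{Ke^2x^2}\Bigr)\dd x\ge\frac1e\ln\frac{\ln K}2-\frac1{3e^2}.
\]

\emph{Large values.} On $(1/e,1)$ let $j:=K$ and use $r=\infty$. The mass is $1-1/e$.

The three masses add up to at least
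\[
 \frac2e\ln\ln K+\frac53-\frac{1+2\ln2+\ln\ln4}{e}-\frac1{3e^2}>\frac2e\ln\ln K+0.6.
\]

\end{document}
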